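# Moduli in planar bifurcation diagrams and in local bifurcations of a singular point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the bifurcation diagram of a locally generic three-parameter family of vector fields on the sphere, taken as an unlabelled set up to homeomorphism, can carry a numerical modulus. This proves a conjecture of Ilyashenko, Kudryashov and Schurov. We then answer their question about local families. There is an open set of finite-parameter unfoldings of a single planar singular point in which no unfolding is structurally stable and the topological classification has numerical invariants.

## 1. Problems and results

All families are $C^\infty$. The *bifurcation diagram* of a family on $S^2$ is the set of parameters at which the field is structurally unstable. Two germs of diagrams are *equivalent* if a germ of a homeomorphism of the parameter spaces takes one to the other.

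Ilyashenko, Kudryashov and Schurov disproved Arnold's conjecture that generic families on $S^2$ are structurally stable. They posed the following questions [IKS, numbering of the arXiv version].

- **Conjecture 4.** Some open set of three-parameter families has a continuum of pairwise inequivalent germs of bifurcation diagrams.
- **Problem 8.** Can numerical or functional invariants occur in the moderate topological classification of families in a neighbourhood of a singular point?

**Previous results.** Countably many germs of diagrams were found by Kotova and Stanzo for three parameters [KS] and by Ilyashenko for two [I1]. A continuum for four parameters was announced in a talk [I3]. The invariants of [IKS, GKS, GK, IMS] use the phase portraits attached to the points of the diagram, so they do not distinguish unlabelled diagrams.

The closest results to Problem 8 concern neighbourhoods of polycycles. Numerical invariants were found there by Dukov and Ilyashenko [DI], and functional invariants by Ilyashenko [I2]. Roussarie's moduli [R1] concern a stronger equivalence, continuous in the parameter. I know of no earlier solution of either question.

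Our first theorem uses the separatrix graph "glasses" and the number $\nu$, both recalled in Section 2.

**Theorem A.** *Let $V$ be a glasses family on $S^2$ with $k\ge3$ parameters, and suppose all singular points and cycles of $v_0$ are hyperbolic. Then the equivalence class of the germ of its bifurcation diagram determines $\max(\nu,1/\nu)$.*

*Three-parameter families containing such a germ form a nonempty open set. Every nonempty open subset of it has a continuum of inequivalent germs of diagrams. Thus Conjecture 4 holds.*

A *local family* is a germ of $v_\alpha(\zeta)$ at $(0,0)\in\mathbb R^k\times\mathbb R^2$, with $v_0(0)=0$. An *equivalence* of local families is an origin-preserving bijection $\Psi(\alpha,\zeta)=(h(\alpha),\Psi_\alpha(\zeta))$ between neighbourhoods of the origin such that:

- $h$ is a homeomorphism;
- each $\Psi_\alpha$ is a homeomorphism taking oriented orbits to oriented orbits;
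- $\Psi$ and $\Psi^{-1}$ are continuous at the origin.

No other continuity in $\alpha$ is required. Moderate equivalence [GI] implies this equivalence.

**Theorem B.** *For some $k$ there is a nonempty open set $\mathcal U$ of $k$-parameter planar families with the following properties. Each $V\in\mathcal U$ has a distinguished degenerate singular point, and we regard $V$ as a local family there. There is a function $\nu(V)$, given by a smooth submersion of a finite jet at that point, which takes at most countably many values on each equivalence class.*

Thus the countable set $\{\nu(V'):V'\in\mathcal U,\ V'\sim V\}\subset\mathbb R$ is an invariant of $V$, and it contains the freely varying number $\nu(V)$. Every nonempty open subset of $\mathcal U$ contains a continuum of inequivalent local families, and none of them is structurally stable. In this sense Problem 8 has an affirmative answer. We do not optimize $k$ or claim functional invariants.

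**Method.** Our setting resembles that of Goncharuk and Ilyashenko's large bifurcation supports [GI]: a bifurcation takes place on the degenerate orbits together with the separatrices that can reach them, and the rest of the phase portrait is inert. We compute an entire diagram by listing the possible connections (Section 2).

They also observe that semi-stable cycles around a single hyperbolic point form separate components of the support and interact with nothing else. Similar cycles appear here, where they absorb the surplus parameters of a local family without disturbing its saddle connections (Sections 4 and 5).

The glasses and their ratio of logarithms come from [GKS]. Double-logarithmic counting of connections comes from [IKS].

## 2. Glasses and their connection set

A *saddle* is always hyperbolic. Its *characteristic number* is the absolute value of the ratio of its negative eigenvalue to its positive one. A *connection* is an orbit joining two saddles, possibly equal.

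An unstable separatrix is *trapped* if it enters a disc that has transversal boundary and contains no saddle. For stable separatrices, reverse time. Being trapped is an open condition.

A field *has glasses* if it has finitely many saddles and the following hold.

1. Saddles $L$ and $R$ have characteristic numbers $\lambda>1$ and $1/\mu<1$. Each has a loop, and a third connection, the *bridge*, goes from $L$ to $R$. The remaining unstable separatrix of $R$ is trapped.
2. Every other saddle lies in one of the two *lenses*, the discs bounded by the loops and not containing the bridge.
3. Of the unstable separatrices of saddles inside the left lens, $p\ge1$ wind onto the loop and the rest are trapped. The same holds in reversed time for the stable separatrices in the right lens, with $q\ge1$ winding.

Put
$$\nu=\frac{p\log\mu}{q\log\lambda}.$$

A *glasses family* is an unfolding of such a field in which no new saddles appear and the splitting parameters $x,y,z$ of the left loop, right loop and bridge have independent differentials. We use coordinates $\alpha=(x,y,z,\eta)$ with $\eta\in\mathbb R^{k-3}$. The *connection set* $\Sigma$ consists of the $\alpha$ for which $v_\alpha$ has a connection.

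We use the standard expansion of the Dulac map of a saddle [MV]. It equals $c(\alpha)\xi^{\lambda(\alpha)}+\rho(\xi,\alpha)$, where $c>0$ is smooth and $\rho,\ \xi\partial_\xi\rho,\ \partial_\alpha\rho$ are $O(\xi^{\lambda(0)+\delta})$ for some $\delta>0$. Hence, for any $1<\lambda_-<\lambda<\lambda_+$ and small $\alpha$, a Dulac map $D$ of $L$ satisfies
$$c\,\xi^{\lambda_+-1}\le\partial_\xi D\le C\xi^{\lambda_--1},\qquad |\partial_\alpha D|\le C\xi^{\lambda_-}.\tag{1}$$
Extended by zero to $\xi\le0$, it is $C^1$.

On a transversal to the left loop, let $\xi$ vanish on the stable separatrix of $L$ and be positive inside the lens. For $\xi>0$ the return map is $\Delta(\xi,\alpha)-x$. A point with $\xi<0$ passes $L$ and hits a transversal $\Lambda$ to the bridge. It does so at distance $D(-\xi,\alpha)$ from the separatrix of $L$ that continues the bridge. Both $\Delta$ and $D$ satisfy (1), and we extend them by zero.

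Let $\xi_1>\dots>\xi_p$ be consecutive crossings of the $p$ winding separatrices, close to the loop. Define
$$f_i=\xi_i+x\quad(i\le p),\qquad f_{i+p}=\Delta(f_i-x,\alpha),\qquad a_i=D(x-f_i,\alpha).$$
By induction, $f_i\ge f_{i+1}\ge0$, and $f_i>f_{i+1}$ whenever $f_i>0$. Define $f'_j$ and $b_j$ in the same way for the right loop, in reversed time.

**Lemma 1.** *Near $0$, the set $\Sigma$ is the union of $\{xy=0\}$, the walls*
$$X_i=\{x=f_i\},\qquad Y_j=\{y=f'_j\},$$
*and the sheets $\{z=a_i+\sigma b_j\}$. Here $\sigma=\pm1$ is fixed.*

*Proof.* A winding separatrix crosses the left transversal at the points $f_i-x$, with $i$ in one residue class modulo $p$, until this number becomes nonpositive. If it becomes zero, the separatrix ends at $L$; this gives $X_i$. If it becomes negative, the separatrix hits $\Lambda$ at distance $a_i$.

The unstable separatrix of the former loop closes up when $x=0$. It stays near the loop when $x<0$, and hits $\Lambda$ at distance $D(x,\alpha)$ when $x>0$. The values $0$ and $D(x,\alpha)$ also occur among the $a_i$. So the $a_i$ list exactly the hits on $\Lambda$ of unstable separatrices from the left. Likewise the $b_j$ list the hits of stable separatrices from the right. The sheets express coincidence of two hits.

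An orbit starting on $\Lambda$, or at a saddle of the closed right lens, either stays near the remaining part of the bridge and that lens, or follows the trapped separatrix of $R$. It never returns to $\Lambda$ or to the left lens. Thus every connection starts on the left or ends on the right. Trapped separatrices form no connections, so the list is complete. ∎

By taking the initial crossings close to the loops, we may assume that the Dulac maps have gradients at most $1/100$. The recursion then shows that all functions defining walls and sheets near $0$ have gradients at most $1/10$. In particular, the $X_i$ are disjoint $C^1$ graphs in $\{x>0\}$, decreasing to $\{x=0\}$.

Strictly between $X_{i+1}$ and $X_i$ we have
$$0=a_i<a_{i+1}<\dots<a_{i+p+1}=D(x,\alpha),\tag{2}$$
and every other $a_l$ equals one of the two extremes. On $X_{i+1}$ only the first inequality becomes an equality. On $X_i$ only the last does.

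**Lemma 2.** *In a neighbourhood where (1) holds, and for large $i$:*

- *all terms of (2) are at most $\exp(-c\lambda_-^{i/p})$, including on the two walls;*
- *$a_{i+1}-a_i$ on $X_i$, and $a_{i+p+1}-a_{i+p}$ on $X_{i+1}$, are at least $\exp(-C\lambda_+^{i/p})$.*

*The same holds for the $b_j$, with $\mu_\pm$ and $q$.*

*Proof.* For $x\ge0$ we have $f_{l+p}\le Cf_l^{\lambda_-}$, and $f_l\to0$ uniformly. Between the walls, $D(x,\alpha)\le x\le f_i$. This gives the upper bound.

By (1), both Dulac maps satisfy $D(u)-D(v)\ge c(u-v)^{\lambda_+}$ for $u\ge v\ge0$. Hence
$$f_{l+p}-f_{l+p+1}\ge c(f_l-f_{l+1})^{\lambda_+}\qquad\text{whenever } f_{l+1}\ge x.$$
Iterating bounds $f_i-f_{i+1}$ from below on $X_i$, and $f_{i+p}-f_{i+p+1}$ on $X_{i+1}$. One application of $D$ finishes the proof. ∎

## 3. Reading $\nu$ from the connection set

**Theorem 3.** *If a germ of a homeomorphism $h:(\mathbb R^k,0)\to(\mathbb R^k,0)$ takes the connection set $\Sigma$ of one glasses family onto the connection set $\tilde\Sigma$ of another, then $\tilde\nu=\nu^{\pm1}$.*

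*Proof.* Call a point of $\Sigma$ *regular* if $\Sigma$ is a topological $(k-1)$-manifold near it. By invariance of domain, a point lying on two distinct germs of hypersurfaces contained in $\Sigma$ is not regular.

**Step 1: coordinates and chambers.** Interpolate linearly between the graphs $X_i$, and between the graphs $Y_j$. The gradient bounds give topological coordinates $(s,t,z,\eta)$ in which $X_i=\{s=1/i\}$ and $Y_j=\{t=1/j\}$, with $s=x$ for $x\le0$ and $t=y$ for $y\le0$.

Each function $z-a_i-\sigma b_j$ increases strictly along the new $z$-lines. So the sheets are continuous graphs over $(s,t,\eta)$. A *box* means a product of intervals in these coordinates. The *column* $(i,j)$ is the region between $X_{i+1},X_i$ and between $Y_{j+1},Y_j$.

Fix a sign $\epsilon$, to be chosen in Step 2. In a column, take the pair $(a,b)$ of terms $a_l,b_{l'}$ that maximizes $\epsilon(a+\sigma b)$, and define the *depth*
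$$d=\epsilon(a+\sigma b-z).$$
By (2), the outermost sheet $\{d=0\}$ is the same sheet in all columns.

Let $g$ be the distance from $a$ to its neighbour in (2), and define $g'$ likewise for $b$. The function $g$ vanishes on one $X$-wall of the column, called *closed*. It is positive elsewhere, including on the other $X$-wall, called *open*. The same terms apply to $g'$ and the $Y$-walls.

In the open column there are sheets $d=0$, $d=g$ and $d=g'$. Every other sheet has $d>g$ or $d>g'$. For large $i,j$, the parts of the open column
$$T_{ij}=\{d<0\},\qquad K_{ij}=\{0<d<\min(g,g')\}$$
are therefore components of the complement of $\Sigma$ in any given box around $0$.

**Step 2: $h$ respects these chambers.** Off $\{xy=0\}$, the set $\Sigma$ is locally a finite union of hypersurfaces, hence locally connected. It fails to be locally connected on a dense subset of $\{xy=0\}$, because the walls accumulate there. So $h$ preserves $\{xy=0\}$. It also preserves the non-manifold locus $I=\{x=y=0\}$ of that set.

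Take arbitrarily small boxes around the origins with $h(U)\subset\tilde U\subset h(U_1)$. Choose $\alpha_*\in I\cap U$ such that $z\ne0$ at $\alpha_*$ and $\tilde z\ne0$ at $h(\alpha_*)$. Let $\epsilon,\tilde\epsilon$ be the signs of these coordinates.

Around these two points choose boxes $B\subset B_1\subset U$ and $\tilde B\subset\tilde U$ that meet no sheet and satisfy $h(B)\subset\tilde B\subset h(B_1)$. In these boxes the connection sets are products of a planar grid with a box.

For large $i,j$, the piece of column $(i,j)$ in $B$ is mapped into one component of $\tilde B\setminus\tilde\Sigma$. Different columns go to different components, since $h^{-1}(\tilde B)\subset B_1$. Adjacency across regular points is preserved. Only columns have four neighbours, so columns go to columns.

We obtain an injective, adjacency-preserving map from a quadrant of $\mathbb Z^2$ into a quadrant. It takes unit squares to unit squares, so it is the restriction of a lattice isometry. That isometry is a translation, possibly composed with the exchange of the two indices.

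Lemmas 1 and 2 are symmetric under the exchange of left and right, which inverts $\nu$. So we may assume the isometry is a translation $(i,j)\mapsto(\tilde\imath,\tilde\jmath)$, and we must prove $\nu=\tilde\nu$.

By connectedness, applied to $h$ and to $h^{-1}$, for $\alpha\in U$ and large $i,j$ we have
$$\alpha\in T_{ij}\iff h(\alpha)\in\tilde T_{\tilde\imath\tilde\jmath}.\tag{3}$$
Across a regular boundary point, $T_{ij}$ borders only $K_{ij}$ and the four neighbouring $T$'s. Hence also $h(K_{ij}\cap U)\subset\tilde K_{\tilde\imath\tilde\jmath}$.

**Step 3: arches.** An *arch* in column $(i,j)$ is a path in $\Sigma\cap\overline{K_{ij}}$ such that:

- one endpoint lies in $\overline{T_{ij}}\cap\overline{T_{i-1,j}}$, the other lies in $\overline{T_{ij}}\cap\overline{T_{i+1,j}}$, and neither lies in $\overline{T_{i,j\pm1}}$;
- at all interior times the path is outside $\overline{T_{ij}}$, and at all but at most one of them it is at a regular point.

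By Step 2, $h$ takes arches in $U$ to arches in $\tilde U$.

*(i) If the supremum of $g$ on the column is less than the infimum of $g'$ on the open $Y$-wall, an arch exists.*

Fix $\eta$, and fix $t$ inside the column, so close to that wall that $g<g'$ for all $s,z$. Start on the closed $X$-wall and follow the sheet $d=g$ to the open $X$-wall. Then move along that wall to $d=0$. The turning point is the only non-regular interior point.

*(ii) If $g>g'$ everywhere on the open $X$-wall, no arch exists.*

Consider the sets
$$\Phi_1=\{d=g<g'\}\cap(\text{open column}),\qquad \Phi_2=\{0<d<\min(g,g')\}\cap(\text{open }X\text{-wall}),$$
with the $Y$-walls removed from $\Phi_2$. Both are relatively open in $\Sigma$.

Their frontier points are not regular. Indeed, a frontier point lies on a wall and on another hypersurface transverse to it, or it lies on both sheets $d=g$ and $d=g'$. In the latter case the two germs differ, because the point is approached by points with $d=g<g'$.

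Near its endpoint on the closed wall, an arch lies in $\Phi_1$. Near its other endpoint it lies in $\Phi_2$. It has at most one non-regular interior time, so $\overline{\Phi_1}$ meets $\overline{\Phi_2}$. But $g\le g'$ on $\overline{\Phi_1}$ and $g>g'$ on $\overline{\Phi_2}$. This proves (ii).

**Step 4.** Suppose $\nu<\tilde\nu$. Let $i,j\to\infty$ with $i/j$ tending to a number strictly between them. Take the boxes so small that $\lambda_\pm,\mu_\pm$ and their counterparts can be chosen close to the true values. Then
$$\frac ip\log\lambda_--\frac jq\log\mu_+\to+\infty,\qquad \frac{\tilde\jmath}{\tilde q}\log\tilde\mu_--\frac{\tilde\imath}{\tilde p}\log\tilde\lambda_+\to+\infty.$$
By Lemma 2, (i) applies to column $(i,j)$ and (ii) applies to column $(\tilde\imath,\tilde\jmath)$. This is a contradiction. Using $h^{-1}$ excludes $\nu>\tilde\nu$. ∎

**Proof of Theorem A.** Cycles of nearby fields can accumulate only on cycles and polycycles of $v_0$, since its singular points are hyperbolic [R2, §2.1]. The only polycycles that can occur are the two loops. Near them the return maps are respectively contracting and expanding. So all singular points and cycles of nearby fields are hyperbolic. By the Andronov–Pontryagin criterion, the bifurcation diagram is $\Sigma$, and Theorem 3 applies.

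Such fields exist for all $\lambda,\mu>1$, with $p=q=1$: put a saddle, a sink and a source (a Cherry cell) in each lens, and a sink and a source outside; compare [GKS]. A nearby three-parameter family has a nearby point where $x=y=z=0$, and the other conditions persist there.

Finally, take coordinates $(\zeta_1,\zeta_2)$ near $L$ in which its separatrices are the axes. Adding a small cut-off multiple of $\zeta_2\partial_{\zeta_2}$ preserves the three connections and varies $\lambda$ freely. Hence $\nu$ takes an interval of values in every nonempty open subset. ∎

## 4. A Liénard model with many double cycles

On the half-plane $W>0$ consider
$$\dot u=W-1-a(u)\varphi(u),\qquad \dot W=-W\,a(u).\tag{4}$$
With $\Pi'=a$ and $H=W-\log W+\Pi(u)$, we have $\dot H=-a^2\varphi$. Where $\varphi=0$, the system is Hamiltonian in the coordinates $(u,\log W)$. The singular points are $(u,1)$ with $a(u)=0$. There the determinant is $a'$ and the trace is $-a'\varphi$.

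**Proposition 4.** *There are an odd $m$, an even $N$, a compact interval $J$, and real polynomials $A,F,G,E$ of degrees $m,\ m-1,\ N,\ N$ with the following properties.*

**(a)** *$A$ has exactly nine real roots, all simple and interior to $J$. The roots of $FG$ are real and simple, and $F,G>0$ on $J$. The polynomial $A$ is coprime to $FG$, and $E$ is coprime to $G$.*

**(b)** *For $a=A/F$ and $\varphi=u-E/G$, system (4) has glasses over $J$. Exactly one singular point $O$ lies outside the closed lenses, and it is hyperbolic. Call a cycle* central *if it surrounds $O$ and no other singular point. Exactly $m-3$ central cycles have multiplicity two, and the others are hyperbolic.*

*For nearby fields, let $\omega\in\mathbb R^m$ consist of $x,y,z$ and the critical values of the displacement functions near the double cycles.*

**(c)** *The differential $d\omega$ is an isomorphism on the $m$-dimensional space $\mathcal T$ of perturbations*
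$$W\Big(\frac{\delta F}{F}+c\,(\varphi-2u)\Big)\partial_u-c\,W^2\partial_W,\qquad \deg\delta F\le m-2,\quad c\in\mathbb R.$$

**(d)** *The map $(\omega,\nu)$ is a submersion as a function of the coefficients of $E$.*

*Proof.* We first record how to correct small errors. By the Melnikov formula, the derivative of a splitting parameter, or of the displacement along a cycle, with respect to $\varphi$ is
$$\pm\int\varrho\,a^2\,\delta\varphi\,dt,\qquad \varrho>0.$$
For a perturbation $W\psi(u)\partial_u$ it is $\pm\int\varrho\,aW\psi\,dt$.

In our construction, list any finite set of central cycles from the inside out, then the bridge, then the two loops. The $u$-projection of each contains an interval missed by its predecessors. Here we use that a central cycle cannot meet the vertical line through a saddle: since $\dot u=W-1$ on that line, it would surround the saddle.

So the corresponding functionals are independent, for either kind of perturbation. For variations of $\varphi$, the differential $d\nu$ is independent of them too, since it is a nonzero combination of point evaluations. Consequently, after a small perturbation we can *restore* the connections and double cycles by a small change of $\varphi$, using the implicit function theorem.

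**Step 1: smooth glasses.** Start with $\varphi=0$ and a Morse function $\Pi$ tending to $+\infty$ at both ends. Let its critical points be minima at $-2,0,2$ and maxima of equal height at $\pm1$. The saddles $L=(-1,1)$ and $R=(1,1)$ each have a loop. There is also an upper connection from $L$ to $R$ and a lower one from $R$ to $L$. Put $O=(0,1)$.

The four splitting parameters can be varied independently, using $\Pi(1)-\Pi(-1)$ and three bumps of $\varphi$ supported in $(-2,-1)$, $(0,1)$ and $(1,2)$. So we can choose a small $\varphi$, supported in $(-2,2)\setminus\{0\}$, with $\varphi(-1)<0<\varphi(1)$, which keeps the loops and the upper connection and breaks the lower one inward.

Then $\lambda,\mu>1$. By Poincaré–Bendixson, the free unstable separatrix of $R$ spirals onto a cycle around $O$. It is therefore trapped in a disc whose only singular point is $O$. All central cycles lie in this disc, since they cannot cross that separatrix.

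In $\{u\le-2\}$ the function $H$ is conserved. Let $h_0$ be its value there on the left loop. For small $\delta$, the orbits with $h_0-\delta<H<h_0$ in this half-plane wind onto the loop.

Modify $\Pi$ on the interval of $\{u<-2\}$ where $h_0-\delta<1+\Pi<h_0$, keeping its values in that range, so as to create one new maximum and one new minimum. By conservation of $H$, the passage through the half-plane is unchanged, except for the orbit that now ends at the new saddle. Hence the loop persists, and the right-going unstable separatrix of the new saddle winds onto it.

The other unstable separatrix of the new saddle forms a small loop. Break it inward by a small nonnegative bump of $\varphi$, so that it becomes trapped, and restore the large loop. Do the same on the right in reversed time. We now have glasses with $p=q=1$ and nine singular points, and $\varphi=0$ near $O$. Choose $J$ to contain the projection of the whole configuration in its interior.

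**Step 2: making $a$ rational.** Choose three polynomials $\psi_l$ such that the fields $W\psi_l\partial_u$ vary $x,y,z$ independently.

On $J$, the function $a$ is a product of nine linear factors and a positive function. Approximate the latter by a polynomial positive on $\mathbb R$. This gives $A$, whose odd degree $m$ we take to be at least $2+\max\deg\psi_l$. Let $F=\prod_{l=1}^{m-1}(1-u/u_l)$ with distinct large real $u_l$, so that $F$ is close to $1$ on $J$.

Perturb $A$ so that the residues $\rho_l=A(u_l)/F'(u_l)$ are linearly independent over $\mathbb Q$. Put $a=A/F$ and restore the connections, keeping $\varphi=0$ near $O$. Now $dx,dy,dz$ are independent on $\mathcal T$.

**Step 3: the small ovals detect all of $\mathcal T$.** On a small oval $\{H=h\}$ around $O$, the Melnikov integral of an element of $\mathcal T$ is, up to sign,
$$M(h)=\iint_{H\le h}S'(u)\,du\,dW,\qquad S=\frac{\delta F}{F}-3cu,$$
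where the integral is over the interior of the oval. For a nonzero element, $S$ is a nonconstant rational function. We claim that $M\not\equiv0$.

Take an analytic coordinate $s$ with $\Pi=\text{const}+s^2$, and let $\iota(u)$ be the involution $s\mapsto-s$. The lowest odd Taylor term of $S$ in $s$, if there is one, gives a nonzero leading term of $M$. So $M\equiv0$ implies $S\circ\iota=S$, and then $\iota$ is algebraic.

On the compact Riemann surface of $\iota$ we have $a(\iota)\,d\iota=a(u)\,du$. Taking residues at any point gives
$$\sum_l\rho_l\operatorname{ord}(\iota-u_l)=\sum_l\rho_l\operatorname{ord}(u-u_l).$$
By rational independence, $(\iota-u_1)/(u-u_1)$ has no zeros or poles, so it is constant. It equals $1$ at the fixed point of $\iota$. Thus $\iota$ is the identity, a contradiction.

Hence there are distinct small ovals, with levels $h_1,\dots,h_{m-3}$, such that $dx,dy,dz,M(h_1),\dots,M(h_{m-3})$ form a basis of $\mathcal T^*$.

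**Step 4: double cycles.** For $\varphi_1$ supported near $O$, put $I(h)=\oint_{H=h}a^2\varphi_1\,dt$. Suppose $\varphi_1$ is supported just to the left of the right endpoint of the $l$-th oval. Then it does not affect the smaller ovals. The kernels of the functionals $I(h_l),I'(h_l),I''(h_l)$ blow up at that endpoint with the distinct exponents $-\frac12,-\frac32,-\frac52$, so these functionals are independent.

Working outward, we can therefore arrange $I(h_l)=I'(h_l)=0\ne I''(h_l)$ for all $l$. For $\varphi+\varepsilon\varphi_1$, the displacement function divided by $\varepsilon$ extends smoothly to $\varepsilon=0$, where it equals $-I$. After a small correction of $\varphi_1$, the implicit function theorem gives double cycles near all the chosen ovals. Restore the bridge. For small $\varepsilon$, Step 3 gives (c).

Next make $O$ hyperbolic by a small change of $\varphi$, and restore $\omega=0$. The central cycles now form a compact set, in which the chosen double cycles are isolated. The displacement along any other central cycle can be varied while keeping $\omega=0$. By compactness and Sard's theorem, a small such variation makes all the other central cycles hyperbolic.

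**Step 5: making $\varphi$ rational.** Choose $m+1$ polynomial variations of $\varphi$ on which $d(\omega,\nu)$ is invertible. Approximate $u-\varphi$ by a polynomial $E$ whose even degree $N$ exceeds their degrees, and use them to restore $\omega=0$.

Let $G=\prod_{l=1}^N(1-u/u'_l)$ with distinct, very large real $u'_l$. Put $\varphi=u-E/G$ and restore again by adding the same polynomials to $E$. The roots of $E$ stay bounded as the $u'_l$ tend to infinity, so (a) holds. Properties (b)–(d) are open on $\{\omega=0\}$, so they hold too. ∎

By (b), a nearby field has $m-3$ semi-stable central cycles if and only if the last $m-3$ components of $\omega$ vanish.

## 5. Proof of Theorem B

### 5.1. The singular point

Regard $A,F,G,E$ as homogeneous forms in $\zeta=(\zeta_1,\zeta_2)$, with $u=\zeta_2/\zeta_1$. Put $n=N+m-1$, which is even, and
$$X^0=P^0+\Theta^0,\qquad P^0=(0,\ GF),\qquad \Theta^0=(GA,\ EA-\zeta_1GF).\tag{5}$$
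The fields $P^0$ and $\Theta^0$ are homogeneous of degrees $n$ and $n+1$. In the coordinates $u$ and $W=1/\zeta_1$, the field $X^0$ equals system (4) multiplied by $\zeta_1^nG(u)F(u)$. This factor is positive over $J$.

By (a), $\Theta^0$ vanishes only at the origin. Also by (a), the zeros of $X^0$ are the origin and the nine singular points of (4).

The fields $\partial_1\Theta^0,\partial_2\Theta^0$ are independent, since otherwise $\Theta^0$ would vanish on a line. Complete them by $e_1,\dots,e_k$ to a basis of the polynomial fields of degree at most $n$. Thus $k=(n+1)(n+2)-2$. Let $\mathcal U$ be a small neighbourhood of the family $\Theta^0+\sum\alpha_le_l$.

For $V\in\mathcal U$, the map sending $(\alpha,\zeta)$ to the $n$-jet of $v_\alpha$ at $\zeta$ is a local diffeomorphism with a unique zero near the origin. This is the distinguished point; translate it to $(0,0)$. The term $\Theta^V$ of degree $n+1$ of $v_0$ is close to $\Theta^0$. From now on we count singular points in a fixed small disc where $v_0$ vanishes only at $0$.

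### 5.2. A submanifold of the parameter space

Let $P$ be homogeneous of degree $n$ and close to $P^0$, and let $r>0$ be small. There is a unique nearby pair $(\alpha,\zeta_*)$ at which the $n$-jet equals $rP$. The rescaled field
$$r^{-n-1}v_\alpha(\zeta_*+r\zeta)=P+\Theta^V+O(r)\tag{6}$$
is smooth up to $r=0$. Since $|\Theta^V|\ge c|\zeta|^{n+1}$, all its singular points lie in a fixed disc $\Omega$. We take $\Omega$ large enough to contain the whole configuration of Proposition 4 as well. Let $\Theta$ be the term of degree $n+1$ in (6).

Now restrict to
$$P=(cQ,\ Q),\qquad Q=\tilde G\cdot(F+\delta F).$$
Here $\deg_u\delta F\le m-2$, and $\tilde G$ is close to $G$ with the same leading coefficient. Impose the condition
$$\Theta_1-c\,\Theta_2=0\quad\text{on the $N$ lines }\tilde G=0.\tag{7}$$
The roots of $G$ are simple roots of $GA$. So (7) determines $\tilde G$ smoothly in terms of $r$ and $\tau=(c,\delta F)\in\mathbb R^m$.

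Write $X_{r,\tau}$ for the resulting field (6), and $\alpha(r,\tau)$ for its parameter. Let $\mathcal M$ be the set of these parameters, with $r>0$ and $\tau$ small.

Define $Z(V)$ to be the set of $\alpha$ such that:

- $v_\alpha$ has exactly ten singular points;
- $\alpha$ is a limit of parameters with a singular point of index $n$;
- $\alpha$ is also a limit of parameters with a singular point of index $-n$.

The index is a topological invariant, so equivalences preserve the germ of $Z(V)$.

**Lemma 5.** *The map $(r,\tau)\mapsto\alpha(r,\tau)$ is a homeomorphism onto a relatively open subset of $Z(V)$.*

*Proof.* Consider a field close to $X^0$ with zero $(n-1)$-jet at $0$. Let $P$ and $\Theta$ be its terms of degrees $n$ and $n+1$. The form $P_2$ has $n$ simple real roots. So near $0$ the second component of the field vanishes on exactly $n$ smooth branches $\zeta_2=\zeta_1w_l(\zeta_1)$.

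On the $l$-th branch write the first component as $\zeta_1^n\kappa_l(\zeta_1)$. Then $\kappa_l(0)=P_1(1,w_l(0))$. If $P_1=cP_2$, then also
$$\kappa_l'(0)=(\Theta_1-c\Theta_2)(1,w_l(0)).$$

For $X^0$, the function $\kappa_l$ has a simple zero at $0$ on the branches tangent to $F=0$. On the branches tangent to $G=0$,
$$\kappa_l=-\frac{\zeta_1^2}{1-\zeta_1}\cdot\frac{EA^2}{F}\big(w_l(\zeta_1)\big),$$
which has a zero of multiplicity exactly two.

The index at $0$ is half the sum, over the $2n$ half-branches, of the sign of the first component times the direction in which the second changes sign. So there are fixed signs $\epsilon_l$ with the following two properties. Index $\pm n$ implies $\pm\epsilon_l\kappa_l(0)\ge0$ for all $l$. Conversely, the strict inequalities imply index $\pm n$.

For $X_{r,\tau}$, the zeros of the $\kappa_l$ at $0$ have the same multiplicities as for $X^0$. So there are no further zeros near the origin, and there are exactly ten singular points. Small changes of $P_1$ produce either index $n$ or index $-n$, and these jets occur in $V$. Hence $\mathcal M\subset Z(V)$. The parameter determines the degenerate point and its jet, and therefore determines $(r,\tau)$.

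Conversely, let $\alpha\in Z(V)$ be close to $\alpha(r_0,\tau_0)$. Nine singular points persist, and the tenth is close to the old degenerate point.

A singular point of index $\pm n$ has zero $(n-1)$-jet. Indeed, a component of order $j<n$ has at most $2j$ zeros on small circles, which bounds the absolute value of the index by $j$. Passing to the limit, the $(n-1)$-jet of $v_\alpha$ vanishes at the tenth point.

Using both signs of the index gives $\kappa_l(0)=0$ for all $l$, so $P_1=cP_2$. If $\kappa_l'(0)\ne0$ on a branch close to $G=0$, that branch would carry an eleventh singular point. Thus (7) holds, and $\alpha=\alpha(r,\tau)$ with $(r,\tau)$ close to $(r_0,\tau_0)$. ∎

The indices of the ten points add up to the degree of $\Theta^V$, which is odd because $n+1$ is odd. So the degenerate point has even index. On $\mathcal M$, the saddles are therefore exactly the singular points of index $-1$.

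### 5.3. A distinguished curve

Take $\Theta^V=\Theta^0$ and $r=0$. Differentiating (7) at $\tau=0$ gives $\delta\tilde G=c(-E+\theta G)$ for a constant $\theta$. Hence the variation of $X_{0,\tau}$ is
$$(c\,GF,\ \ G\,\delta F-c\,EF)+c\,\theta P^0.$$
Multiplying $P^0$ by a positive constant changes $X^0$ only by a homothety and a time change. So the last term lies in the kernel of $d\omega$. In the coordinates $(u,W)$, after division by $\zeta_1^nG(u)F(u)$, the first term is exactly the perturbation in Proposition 4(c).

Thus $\partial_\tau\omega$ is invertible. For each $V\in\mathcal U$, the equation $\omega(X_{r,\tau})=0$ has a unique small solution $\tau(r)$, smooth for small $r\ge0$. Put
$$\gamma(r)=\alpha(r,\tau(r)),\qquad \nu(V)=\nu(X_{0,\tau(0)})=\lim_{r\to0}\nu(v_{\gamma(r)}).$$
Near each $\gamma(r)$ with $r>0$, the restriction of $V$ to $\mathcal M$ is a glasses family. Its connections lie in $\Omega$.

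The number $\nu(V)$ is a smooth function of $\Theta^V$. Varying $E$ in (5) within $\{\omega=0\}$ keeps $\tau(0)=0$. By Proposition 4(d), it can change $\nu$ with nonzero derivative. After shrinking $\mathcal U$, the function $\nu$ is therefore a submersion.

### 5.4. Countably many values on each class

Fix $V\in\mathcal U$. For each $V'\in\mathcal U$ equivalent to it, fix an equivalence $\Psi'=(h',\Psi'_\alpha)$ from $V'$ to $V$. Primes mark the objects belonging to $V'$. Make the following choices in order; all balls are centred at $0$ and have rational radii.

1. Choose balls $B\subset\mathbb R^k$ and $D\subset\mathbb R^2$ such that $(\Psi')^{-1}$ is defined on $B\times D$ and matches all singular points for parameters in $B$.
2. Choose $r_1'>0$ such that, on $\mathcal M'\cap\{r<2r_1'\}$, the map $\Psi'$ sends the parameter into $B$ and the disc $\zeta_*+r\Omega$ into $D$. This uses continuity at the origin.
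3. Choose a ball $B_1$ not containing $h'(\gamma'(r_1'))$, and then $r_2'<r_1'$ with $h'(\gamma'((0,r_2']))\subset B_1$.
4. From a fixed countable base of $Z(V)$, choose an open set $\mathcal O$ with
$$h'(\gamma'(r_2'))\in\mathcal O\subset h'(\mathcal M'\cap\{r<r_1'\}).$$
This is possible by Lemma 5.

There are only countably many labels $(B,D,B_1,\mathcal O)$. It suffices to show that two families $V',V''$ with the same label satisfy $\nu(V'')=\nu(V')^{\pm1}$. Put $h=(h'')^{-1}h'$.

**Claim.** *Suppose $r\le r_1'$ and $h(\gamma'(r))\in\mathcal M''\cap\{r<2r_1''\}$. Then this point lies on $\gamma''$, and the values of $\nu$ at the two points agree up to inversion.*

The composed equivalence embeds the disc $\zeta_*+r\Omega$ and matches all singular points with their indices. So the second field has loops at two different saddles and a connection between those saddles. By the list of connections in the proof of Lemma 1, it has $x=y=z=0$.

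The image of $O$ has index $1$ and lies outside both lenses, so it is the point $O$ of the second field. That field therefore has $m-3$ semi-stable central cycles. Thus $\omega=0$, and the point lies on $\gamma''$.

By Lemma 5, $h$ restricts near $\gamma'(r)$ to a local homeomorphism from $\mathcal M'$ to $\mathcal M''$. The composed equivalence and its inverse preserve connections there. Theorem 3 now proves the claim.

Finally, consider the set of $r\in(0,r_2']$ for which $h(\gamma'(r))\in\gamma''((0,r_1''])$.

- It contains $r_2'$, by choice 4 and the claim.
- It is closed, because $\gamma''([0,r_1''])$ is compact and $h(\gamma'(r))\ne0$.
- It is open. Choice 3 excludes the endpoint $\gamma''(r_1'')$, the set $\mathcal M''$ is open in $Z(V'')$, and the claim applies to nearby $r$.

So this set is all of $(0,r_2']$. As $r\to0$, the corresponding point of $\gamma''$ tends to $0$. Passing to the limit in the claim gives $\nu(V'')=\nu(V')^{\pm1}$. This proves Theorem B. ∎

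## References

- **[DI]** A. Dukov, Yu. Ilyashenko, *Numeric invariants in semilocal bifurcations of hyperbolic polycycles*, J. Dyn. Control Syst. 27 (2021).
- **[GI]** N. Goncharuk, Yu. Ilyashenko, *Large bifurcation supports*, arXiv:1804.04596.
- **[GK]** N. Goncharuk, Yu. Kudryashov, *Families of vector fields with many numerical invariants*, Discrete Contin. Dyn. Syst. 42 (2022); arXiv:2003.01269.
- **[GKS]** N. Goncharuk, Yu. Kudryashov, N. Solodovnikov, *New structurally unstable families of planar vector fields*, arXiv:1908.02693.
- **[I1]** Yu. Ilyashenko, *Germs of bifurcation diagrams and SN–SN families*, Chaos 31 (2021).
- **[I2]** Yu. Ilyashenko, *Functional invariants in semilocal bifurcations*, Regul. Chaotic Dyn. 30 (2025), 618–627.
- **[I3]** Yu. Ilyashenko, *Global bifurcations on the two sphere*, talk abstract, Moscow, December 2017, mathnet.ru/rus/present19043.
- **[IKS]** Yu. Ilyashenko, Yu. Kudryashov, I. Schurov, *Global bifurcations in the two-sphere: a new perspective*, Invent. Math. 213 (2018), 461–506; arXiv:1506.06797.
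- **[IMS]** Yu. Ilyashenko, S. Minkov, I. Shilin, *Diophantine "Tears of the Heart"*, arXiv:2603.05753.
- **[KS]** A. Kotova, V. Stanzo, *On few-parameter generic families of vector fields on the two-dimensional sphere*, Amer. Math. Soc. Transl. Ser. 2, 165 (1995), 155–201.
- **[MV]** D. Marín, J. Villadelprat, *Asymptotic expansion of the Dulac map and time for unfoldings of hyperbolic saddles: general setting*, J. Differential Equations 275 (2021), Theorem A; restated in arXiv:2105.09785, §1.
- **[R1]** R. Roussarie, *Weak and continuous equivalences for families on line diffeomorphisms*, Pitman Res. Notes Math. 160 (1987), 377–385.
- **[R2]** R. Roussarie, *Bifurcations of Planar Vector Fields and Hilbert's Sixteenth Problem*, Birkhäuser, 1998.
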